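# How many stages are needed to estimate an inverse regression function?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of the point at which a monotone regression function crosses a given level, when $n$ responses are collected in $k$ adaptive stages. We determine the minimax risk for every modulus of smoothness of the derivative, up to constants that do not depend on $n$, $k$ or the modulus. We also give a necessary and sufficient condition for attaining the efficient variance of fully sequential designs. In particular, two stages attain the $n^{1/2}$ rate if and only if the Hölder index is at least $(1+\sqrt3)/2$, and they attain efficiency if and only if the index is strictly larger. If the function is only differentiable at the crossing point, then $\log_3\log n-O(1)$ stages are necessary for the $n^{1/2}$ rate and sufficient for efficiency. The procedures, and the accompanying Wald and bootstrap intervals, need only a finite error variance.

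## 1. Introduction

Finding the input at which a monotone response reaches a prescribed level is a basic task in dose finding, calibration and the tuning of simulated systems. The usual model is
$$Y=f(x)+\varepsilon,\qquad x\in[0,1],$$
where $f$ is increasing and the error has mean zero and variance $\sigma^2$. The target is $d_0=f^{-1}(\theta_0)$ for a known level $\theta_0$. The experimenter chooses the design points, but it is often costly to wait for responses before choosing more. The budget of $n$ observations is therefore spent in a small number of stages.

Tang, Banerjee and Michailidis [14] showed that two stages can give the parametric rate. They apply isotonic regression to a fraction $p$ of the budget, sample the rest at two points near the resulting estimate, and invert a fitted line. If $f'(d_0)>0$ and $f'''$ is bounded near $d_0$, their estimator satisfies
$$n^{1/2}(\tilde d_n-d_0)\xrightarrow{d}N\Big(0,\frac{\sigma^2}{(1-p)f'(d_0)^2}\Big).$$
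They prove weak consistency of the bootstrap under a sixth moment condition. Their result leaves open how much smoothness is really required, and what can be achieved with less.

This paper answers both questions for any number of stages. For two stages and Hölder smoothness $s\in[1,2]$, the answer is as follows.

| Smoothness | Minimax error | Is the variance $\sigma^2/f'(d_0)^2$ attainable? |
|---|---|---|
| $s<(1+\sqrt3)/2$ | $n^{-s(3s+1)/(2s+1)^2}$ | no |
| $s=(1+\sqrt3)/2$ | $n^{-1/2}$ | no |
| $s>(1+\sqrt3)/2$ | $n^{-1/2}$ | yes, without knowing $s$ |

Theorems 3.2 and 3.3 give the corresponding statements for all $k$ and all moduli of smoothness. Theorem 3.5 assumes no smoothness beyond the existence of $f'(d_0)>0$ and identifies exactly which sequences $k_n$ suffice. The lower bounds are proved for normal errors and cover all designs, including randomized designs with data-dependent stage sizes. When the $n^{1/2}$ rate or efficiency is unattainable, each procedure fails at some fixed function that does not change with $n$.

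The upper bounds come from repeated localization with a heavy-tailed design density. The tails let each stage repair a poor earlier estimate, which avoids logarithmic losses. The lower bounds use one random monotone function, built from nested bumps around its root. Each stage can resolve these bumps only down to a certain scale, and a single relative entropy calculation handles all stages at once.

The closest subsequent work is that of Tang, Banerjee, Michailidis and Mankad [15] and of Mallik, Banerjee and Michailidis [9], who use isotonic regression in both stages. For continuously differentiable $f$, this gives the rate $n^{(1+\gamma)/3}$ for any $\gamma<1/3$. It is noted in [15] that further stages bring the rate close to $n^{1/2}$ without reaching it. Belitser, Ghosal and van Zanten [1] obtain a sufficient smoothness threshold for two-stage estimation of a maximum, by balancing the accuracy of a pilot estimate against the bias of a local polynomial fit. The same balance underlies the sufficiency of our two-stage threshold. The main contributions here are the matching impossibility results, the exact rates, and the treatment of the boundary cases.

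Fully sequential designs go back to Robbins and Monro [13]. Efficient versions use an estimated slope, as in Lai and Robbins [7], or averaging, as in Polyak and Juditsky [12]. We borrow both devices in Section 2.4. Doubly logarithmic numbers of batches are familiar from bandit problems [6, 11]. Lower bounds on the number of rounds are also known in stochastic convex optimization [3, 8], and the general idea of nesting hard instances, one level per round, appears in Duchi, Ruan and Yun [3].

Section 2 describes the procedures, Section 3 states their properties together with the lower bounds, and Section 4 concludes. All proofs are in the Appendix.

## 2. Multistage procedures

### 2.1. Preliminaries: designs, function classes and rates

We subtract $\theta_0$ from the responses, so that $f(d_0)=0$. The errors are i.i.d. with mean zero and variance $\sigma^2\in(0,\infty)$.

A *$k$-stage procedure with budget $n$* chooses, at stage $j$, a number $n_j\ge0$ of design points and their positions. These choices are measurable functions of the responses from earlier stages and of an independent random seed. We require $n_1+\dots+n_k\le n$. The output is an estimate $\hat d_n\in[0,1]$.

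A sequence of procedures is *$\sqrt n$-consistent at $f$* if $\hat d_n-d_0=O_P(n^{-1/2})$. It is *efficient at $f$* if
$$n^{1/2}f'(d_0)(\hat d_n-d_0)\xrightarrow{d}N(0,\sigma^2).$$
For normal errors this is the information bound under every design, even if $f$ is linear with known slope. A limit holds *uniformly* over a class if it holds along every sequence $f=f_n$ in the class.

A *modulus* is a nondecreasing function $\omega:(0,\infty)\to(0,1]$ such that $\omega(1)=1$ and $\omega(h)/h$ is nonincreasing. It is *vanishing* if $\omega(0+)=0$. Put $\Psi(h)=h\omega(h)$, so that
$$t\Psi(h)\le\Psi(th)\le t^2\Psi(h)\qquad(t\ge1).\tag{2.1}$$
Hölder smoothness $s\in[1,2]$ corresponds to $\omega_s(h)=\min(h,1)^{s-1}$. We use three function classes.

* For $M\ge4$, $\mathscr F(\omega,M)$ consists of the Borel functions $f$ for which there are $d_0\in[M^{-1},1-M^{-1}]$ and $\beta\in[M^{-1},M]$ such that $f(d_0)=0$ and, for $x\ne d_0$,
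$$M^{-1}\le\frac{f(x)}{x-d_0}\le M,\qquad |f(x)-\beta(x-d_0)|\le M\Psi(|x-d_0|).\tag{2.2}$$
If $\omega$ is vanishing, then $\beta=f'(d_0)$.
* $\mathscr G(\omega)$ consists of the absolutely continuous $f$ with a root in $[1/4,3/4]$ and a version of the derivative satisfying $1/2\le f'\le3/2$ and $|f'(x)-f'(y)|\le\omega(|x-y|)$ for $x\neq y$.
* $\mathscr D$ consists of the bounded Borel $f$ with a root $d_0\in(0,1)$ such that $f'(d_0)$ exists and is positive, and $f(x)\operatorname{sgn}(x-d_0)$ has a positive lower bound outside each neighborhood of $d_0$.

Upper bounds will be proved on $\mathscr F(\omega,M)$, and lower bounds on its monotone subclass $\mathscr G(\omega)$. The class $\mathscr D$ contains every nondecreasing function with a positive derivative at an interior root. If $f\in\mathscr D$ and $f(x)=f'(d_0)(x-d_0)+O(\Psi(|x-d_0|))$ as $x\to d_0$, then $f\in\mathscr F(\omega,M)$ for some $M$. For $\omega=\omega_1$ this always holds.

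Let $H(v)$ be the solution $h$ of $h\Psi(h)^2=v$, and let $T(v)=\Psi(H(v))$. Starting from $h_{n,0}=r_{n,0}=1$, define
$$h_{n,j}=H(r_{n,j-1}/n),\qquad r_{n,j}=\Psi(h_{n,j}),\qquad \rho_{n,j}=\max(r_{n,j},n^{-1/2}).$$
Thus
$$n\,h_{n,j}\,r_{n,j}^2=r_{n,j-1}.\tag{2.3}$$
This is the balance of bias and variance for $n$ points spread over an interval of length $r_{n,j-1}$. For $\omega=\omega_s$,
$$r_{n,k}=n^{-\gamma_k(s)},\qquad \gamma_k(s)=\sum_{j=1}^k\Big(\frac s{2s+1}\Big)^j.\tag{2.4}$$

### 2.2. A localization procedure

For $2^k\le n$, the procedure $\mathrm{LP}(\omega,n,k)$ starts from $c_0=1/2$ and $u_0=1$. Stage $j=1,\dots,k$ has three steps.

1. Set the sample size, bandwidth and new scale:
$$m_j=\lfloor2^{j-k-1}n\rfloor,\qquad b_j=\min\{H(u_{j-1}/m_j),u_{j-1}\},\qquad u_j=\Big(\frac{u_{j-1}}{m_jb_j}\Big)^{1/2}.$$
2. Draw $X_1,\dots,X_{m_j}$ independently from the density $g_j(x)\propto(1+|x-c_{j-1}|/u_{j-1})^{-3/2}$ on $[0,1]$. From the responses, compute
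$$\hat f_j(t)=\frac1{2b_jm_j}\sum_{i=1}^{m_j}\frac{Y_i\,1\{|X_i-t|\le b_j\}}{g_j(X_i)}.$$
3. Let $c_j$ be the smallest minimizer of $t\mapsto\int_0^t\hat f_j$ on $[0,1]$.

Step 3 is a smoothed form of the usual argmin description of the inverse isotonic estimator. The procedure uses neither $M$ nor $\sigma$.

### 2.3. A hybrid procedure and its bootstrap

The hybrid procedure HP has parameters $p\in(0,1)$ and $w\in(0,1/2)$. Its last stage and its bootstrap are those of [14].

1. Spend $\lfloor pn\rfloor$ observations and at most $k-1$ stages on a pilot estimate, using LP or the median of several parallel runs of LP. Let $c$ be its projection onto $[w,1-w]$.
2. Take $\lfloor(n-\lfloor pn\rfloor)/2\rfloor$ responses at each of $L=c-w$ and $U=c+w$. Denote their means by $\bar Y_L$ and $\bar Y_U$, and their pooled variance by $\hat\sigma^2$.
3. Put
$$\hat\beta=\frac{\bar Y_U-\bar Y_L}{2w},\qquad \bar Y=\frac{\bar Y_U+\bar Y_L}2,\qquad \tilde d_n=c-\frac{\bar Y}{\hat\beta}.$$
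Truncate $\tilde d_n$ to $[0,1]$, and set it equal to $c$ if $\hat\beta\le0$.

The Wald interval treats $n^{1/2}\hat\beta(\tilde d_n-d_0)/\hat\sigma$ as standard normal. For the bootstrap interval, resample separately at $L$ and $U$ to obtain $\tilde d_n^\star$, and use the conditional quantiles of $\tilde d_n^\star-\tilde d_n$ in place of those of $\tilde d_n-d_0$.

### 2.4. A switching procedure

The procedure SP is intended for $\mathscr D$, where no modulus is known. It localizes until a test indicates that Newton's method has begun to work, and then spends the remaining budget on Newton steps. For large $n$ and $k$, put
$$K=\min(k-2,\lfloor\log_3\log n\rfloor),\quad n_0=\lfloor n/\log n\rfloor,\quad n'=\lfloor n/3\rfloor-n_0,\quad m_j=\lfloor2^{j-K-1}n'\rfloor.$$

1. Run $\mathrm{LP}(\omega_1,n_0,1)$ and project its output onto $[n^{-1/4},1-n^{-1/4}]$ to obtain $c$. In a second stage, take $n_0$ responses at each of $c\pm n^{-1/4}$. Let $\hat\beta$ be the fitted slope, replaced by $1$ if it is not positive. A *Newton step of size $m$ from $x$* takes $m$ responses at $x$, with mean $\bar Y$, and returns $x-\bar Y/\hat\beta$ truncated to $[0,1]$.
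2. For $j=1,\dots,K-1$, do the following within one stage:
   * run stage $j$ of $\mathrm{LP}(\omega_1,n',K)$, obtaining $c_j$;
   * take a Newton step of size $m_j$ from $c_{j-1}$, obtaining $z_j$;
   * if $j\ge2$, take $m_j$ responses at $z_{j-1}$, with mean $\bar Y_j^\circ$.

   Stop at the first $j=\tau\ge2$ for which $|\bar Y_j^\circ|\le t_j:=2^{(K-j)/4}m_j^{-1/2}$. If there is none, set $\tau=\infty$ and output $c_{K-1}$.
3. Set $x_{\tau+1}=z_{\tau-1}$. For $j=\tau+1,\dots,K$, obtain $x_{j+1}$ by a Newton step of size $3m_j$ from $x_j$. Output
$$\check d_n=\sum_{j=\tau+1}^Km_jx_{j+1}\Big/\sum_{j=\tau+1}^Km_j.$$

SP uses at most $k$ stages and at most $n$ observations.

## 3. Optimality of the multistage estimators

### 3.1. Rates of convergence

We begin with the accuracy of the successive localization estimates.

**Lemma 3.1.** *For $f\in\mathscr F(\omega,M)$, the estimates of $\mathrm{LP}(\omega,n,k)$ satisfy*
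$$E|c_j-d_0|^{1/4}\le C(2^{k-j}\rho_{n,j})^{1/4},\qquad 1\le j\le k,$$
*where $C$ depends only on $M$ and $\sigma$.*

Taking a median turns this into a bound on any moment, and the resulting rate is optimal.

**Theorem 3.2.** *Let $\omega$ be any modulus, and let $n,k\ge1$.*

(i) *For each $q>0$ there is a $k$-stage procedure with budget $n$, not depending on $M$ or $\sigma$, such that*
$$\sup_{f\in\mathscr F(\omega,M)}\big(E_f|\hat d_n-d_0|^q\big)^{1/q}\le C(q,M,\sigma)\,\rho_{n,k}.$$

(ii) *If the errors are normal, there is $\kappa=\kappa(\sigma)>0$ such that every $k$-stage procedure with budget $n$ satisfies*
$$\sup_{f\in\mathscr G(\omega)}P_f\big(|\hat d_n-d_0|\ge\kappa\rho_{n,k}\big)\ge3/8.$$

(iii) *If the errors are normal and a sequence of $k_n$-stage procedures is $\sqrt n$-consistent at each fixed $f\in\mathscr G(\omega)$, then $r_{n,k_n}=O(n^{-1/2})$.*

**Remark 3.1.** The constants do not depend on $k$, so $k$ may grow with $n$. For increasing functions whose slopes are bounded above and below, the minimax error is of exact order $n^{-(1-3^{-k})/2}$. For $k=2$ this is $n^{-4/9}$, the endpoint approached by the procedures in [9, 15].

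### 3.2. Efficiency and confidence intervals

By Theorem 3.2, the parametric rate is attainable exactly when $r_{n,k_n}=O(n^{-1/2})$. Efficiency requires replacing $O$ by $o$.

**Theorem 3.3.** *Let $\omega$ be a vanishing modulus, $M\ge4$, and $(k_n)$ any sequence of positive integers. For normal errors, the following are equivalent.*

(a) *$r_{n,k_n}=o(n^{-1/2})$.*

(b) *Some sequence of $k_n$-stage procedures is efficient uniformly over $\mathscr F(\omega,M)$.*

(c) *Some sequence of $k_n$-stage procedures is efficient at each fixed $f\in\mathscr G(\omega)$.*

(d) *With the infimum taken over all $k_n$-stage procedures,*
$$\inf\sup_{f\in\mathscr F(\omega,M)}n f'(d_0)^2E_f(\hat d_n-d_0)^2\to\sigma^2.$$

*For any error law with finite variance,* (a) *implies that a version of HP, not depending on $M$ or $\sigma$, satisfies* (b). *Its Wald and bootstrap intervals have asymptotically correct coverage, uniformly over $\mathscr F(\omega,M)$.*

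For $k\ge2$, let $s_k\in(1,2)$ be the unique solution of $\gamma_k(s)=1/2$. Then
$$s_2=\frac{1+\sqrt3}2\approx1.366,\qquad s_3\approx1.087,\qquad s_4\approx1.026.$$

**Corollary 3.4.** *Fix $k\ge2$ and $s\in[1,2]$. The negative statements below are for normal errors.*

(i) *If $s<s_k$, no sequence of $k$-stage procedures is $\sqrt n$-consistent at every $f\in\mathscr G(\omega_s)$.*

(ii) *If $s=s_k$, the rate $n^{1/2}$ is attainable uniformly over $\mathscr F(\omega_s,M)$, but no sequence of $k$-stage procedures is efficient at every $f\in\mathscr G(\omega_s)$.*

(iii) *Consider HP with $p=1/\log n$, $w=n^{-1/(2s_k)}\log n$ and pilot $\mathrm{LP}(\omega_{s_k},\lfloor pn\rfloor,k-1)$. For every $s>s_k$ and every $M$, it is efficient and its two intervals are asymptotically valid, uniformly over $\mathscr F(\omega_s,M)$.*

**Remark 3.2.** Compare part (iii) for $k=2$ with Theorems 3.2 and 3.5 of [14]. The bounded third derivative is replaced by an expansion of order $s>(1+\sqrt3)/2$ at the single point $d_0$. The factor $(1-p)^{-1}$ disappears, and weak consistency of the bootstrap needs two moments instead of six. By part (ii), this range of $s$ cannot be enlarged.

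### 3.3. Functions that are only differentiable at the root

Since $s_k>1$ for every $k$, no fixed number of stages serves all of $\mathscr D$. The next theorem determines how fast the number must grow.

**Theorem 3.5.** *For normal errors, the following are equivalent.*

(a) *$\liminf_n(k_n-\log_3\log n)>-\infty$.*

(b) *Some sequence of $k_n$-stage procedures is efficient at every $f\in\mathscr D$.*

(c) *Some sequence of $k_n$-stage procedures is $\sqrt n$-consistent at every $f\in C^1[0,1]$ that has $f'>0$ and a root in $(0,1)$.*

*For any error law with finite variance,* (a) *implies that SP satisfies* (b).

## 4. Conclusions

The recursion (2.3) governs the trade-off between smoothness and the number of stages. It gives the minimax rate, and it decides whether the parametric rate and the efficient variance can be reached. With $\log_3\log n-O(1)$ stages, a batch design attains the sequential variance under differentiability at the root alone.

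Some questions remain. Below the threshold $s_k$, the rate-optimal procedure uses the modulus, and we have not determined the cost of adapting to it. At $s=s_k$, the normalized minimax risk is bounded but does not converge to the efficient value, and its exact size is unknown. The finite-sample performance of the procedures has not been studied here.

## Appendix

Elementary properties of the recursion (2.3) are collected in Lemma A.5. We first construct the random function used in the lower bounds. Whenever it appears, the errors are normal.

Fix a smooth $\phi:\mathbb R\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and $0$ outside $(-1,1)$. Put
$$B=\max(1,\|\phi'\|_\infty,\|\phi''\|_\infty),\qquad\lambda=\min\Big(\frac1{8B},\frac{\sigma^2}{256}\Big),\qquad \ell_i=4^{-i},\qquad e_i=\lambda\Psi(\ell_i).$$
Let $\xi_0,\xi_1,\dots$ be independent, with $\xi_i$ having density $e_i^{-1}\cos^2(\pi x/(2e_i))$ on $[-e_i,e_i]$. This density is at most $1/e_i$, and its Fisher information for location is $\pi^2/e_i^2$. Define
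$$a_i=\tfrac12+\sum_{l<i}\xi_l,\qquad I_i=[a_i-\ell_i,a_i+\ell_i],\qquad\phi_i(x)=\phi\Big(\frac{x-a_i}{\ell_i}\Big),$$
$$f_i(x)=x-\tfrac12-\sum_{l<i}\xi_l\phi_l(x),\qquad f_\xi=\lim_if_i.$$

**Lemma A.1.** *The function $f_\xi$ belongs to $\mathscr G(\omega)$, has root $d_0=\frac12+\sum_l\xi_l$, and satisfies*
$$|f_\xi-f_i|\le\tfrac43e_i1_{I_i}.\tag{A.1}$$
*The functions $\xi_l\phi_l'$ are bounded by $\omega(\ell_l)/8$, and at most one of them is nonzero at any point. If $\omega$ is vanishing, then $f_\xi'(d_0)=1$.*

*Proof.* Since $|\xi_i|\le\ell_i/8$, the interval $I_{i+1}$ lies inside $[a_i-\ell_i/2,a_i+\ell_i/2]$, where $\phi_i=1$. Hence the intervals are nested and the sets $\{\phi_l'\ne0\}$ are disjoint. By (2.1), $e_{i+1}\le e_i/4$. This gives (A.1) and $|d_0-1/2|\le1/6$. The point $d_0$ lies in every $I_i$, so $\phi_l(d_0)=1$ and $\phi_l'(d_0)=0$ for all $l$. In particular, $f_\xi(d_0)=0$.

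By bounded convergence, $1-\sum_l\xi_l\phi_l'$ is a version of $f_\xi'$. The function $\xi_l\phi_l'$ is bounded by $\omega(\ell_l)/8$ and has Lipschitz constant at most $\omega(\ell_l)/(8\ell_l)$. Its increment between $x$ and $y$ is therefore at most
$$\tfrac14\omega(\ell_l)\min(1,|x-y|/\ell_l)\le\tfrac14\omega(|x-y|).$$
At most two values of $l$ contribute to $f_\xi'(x)-f_\xi'(y)$, and the claims follow. ∎

Now fix a $k$-stage procedure. By adding ignored observations to its last stage, we may assume that it takes exactly $n$. Let $P$ be the joint law of $\xi$, the seed and the data when $f=f_\xi$. Abbreviate $h_j=h_{n,j}$ and $r_j=r_{n,j}$, and let $i_j$ be the least $i\ge0$ with $\ell_i\le h_j$. Then $i_0=0$, and (2.1) gives
$$\lambda r_j/16\le e_{i_j}\le\lambda r_j.\tag{A.2}$$
By (2.3), $h_j/h_{j-1}=\omega(h_{j-1})/(nr_j^2)$. Hence $i_0<i_1<\dots<i_k$ whenever
$$\frac{h_j}{h_{j-1}}=\frac{\omega(h_{j-1})}{nr_j^2}\le\frac14,\qquad1\le j\le k.\tag{A.3}$$

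**Lemma A.2.** *Assume* (A.3). *Then*
$$P(|\hat d_n-d_0|>\lambda r_k/128)\ge1/2.$$
*Moreover, for $i\ge i_k$, the number $N(i)$ of design points in $I_i$ satisfies*
$$\frac{E_PN(i)}n\le\frac14+\frac{32\ell_i}{\lambda r_{k-1}}.$$

*Proof.* Define a second law $Q$ by keeping the same $\xi$ and the same procedure, but generating the responses of stage $j$ from $f_{i_j}$.

Under $Q$, the size and design of stage $j$ are functions of the seed, earlier errors and $(\xi_l)_{l<i_{j-1}}$. Condition on the seed, all errors and all $\xi_l$ except $\xi_{i_{j-1}}$. This fixes the design of stage $j$. For $i>i_{j-1}$, the center $a_i$ still has a conditional density bounded by $1/e_{i_{j-1}}$. Thus the number $N_j(i)$ of stage $j$ points in $I_i$ satisfies
$$E_QN_j(i)\le\frac{2\ell_i}{e_{i_{j-1}}}E_Qn_j\le\frac{32\ell_i}{\lambda r_{j-1}}E_Qn_j.\tag{A.4}$$
The chain rule for relative entropy, together with (A.1), (A.2), (A.4) and (2.3), gives
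$$\mathrm{KL}(Q\|P)\le\frac1{2\sigma^2}\sum_{j=1}^k\frac{16}9e_{i_j}^2E_QN_j(i_j)\le\frac{32\lambda}{\sigma^2}\sum_{j=1}^k\frac{r_j^2h_j}{r_{j-1}}E_Qn_j=\frac{32\lambda}{\sigma^2}\le\frac18.$$
By Pinsker's inequality, the total variation distance between $P$ and $Q$ is at most $1/4$.

Under $Q$, the estimate $\hat d_n$ does not depend on $\xi_{i_k}$. Conditioning on everything else gives
$$Q(|\hat d_n-d_0|\le\lambda r_k/128)\le\frac{2\lambda r_k}{128e_{i_k}}\le\frac14,$$
which proves the first claim. For the second, sum (A.4) over $j$ using $r_{j-1}\ge r_{k-1}$. Then apply the total variation bound to $N(i)/n\in[0,1]$. ∎

### A.1. Proofs for results in Section 3.1

*Proof of Lemma 3.1.* Constants $C$ depend only on $M$ and $\sigma$.

*The scales.* By definition,
$$u_j=\max\{T(u_{j-1}/m_j),m_j^{-1/2}\}\ge\Psi(b_j).$$
Since $u_1\le1$ and $m_j$ is nondecreasing, induction shows that $u_j\le u_{j-1}$. We claim that
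$$u_j\le2^{k-j+2}\rho_{n,j}.\tag{A.5}$$
This holds for $j=0$. Since $m_j\ge2^{j-k-2}n$, the term $m_j^{-1/2}$ obeys the bound. By induction and Lemma A.5(i),
$$T(u_{j-1}/m_j)\le\big(2^{2(k-j)+5}\big)^{2/5}T(\rho_{n,j-1}/n)\le2^{k-j+2}\max\{r_{n,j},T(n^{-3/2})\}.$$
As $T(n^{-3/2})\le n^{-1/2}$, (A.5) follows.

*The drift in one stage.* Condition on the first $j-1$ stages. Write $u=u_{j-1}$, $v=u_j$, $b=b_j$, and $A=(1+|c_{j-1}-d_0|/u)^{3/2}$. The conditional mean of $\hat f_j(t)$ is
$$\bar f(t)=\frac1{2b}\int_{[t-b,t+b]\cap[0,1]}f.$$
For all $t\in[0,1]$,
$$\operatorname{sgn}(t-d_0)\bar f(t)\ge\frac{|t-d_0|}{4M}-Cv.\tag{A.6}$$
To verify this, consider three cases.

* If $|t-d_0|\ge b$, then $f$ has constant sign on the window. Integrating the first bound in (2.2) over the half of the window nearer to $d_0$ gives (A.6).
* If $|t-d_0|<b\le1/(2M)$, the window lies in $[0,1]$, and $|\bar f(t)-\beta(t-d_0)|\le M\Psi(2b)\le4Mv$.
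* If $b>1/(2M)$, then $v\ge(2M)^{-2}$, and (A.6) follows from $|\bar f|\le M$.

Consequently, for a constant $C_0\ge1$,
$$\int_{d_0}^t\bar f\ge\frac{(t-d_0)^2}{16M}\qquad\text{if }|t-d_0|\ge C_0v.\tag{A.7}$$

*The noise in one stage.* We have $1/g_j(x)\le4u(1+|x-c_{j-1}|/u)^{3/2}$, $b\le u$ and $v^2=u/(m_jb)$. Therefore
$$\operatorname{Var}\hat f_j(t)\le\frac{M^2+\sigma^2}{4b^2m_j}\int_{[t-b,t+b]\cap[0,1]}\frac{dx}{g_j(x)}\le Cv^2\{A+(|t-d_0|/u)^{3/2}\}.$$
Let $z\ge C_0v$ and suppose that $z<|c_j-d_0|\le2z$. Since $\int_{d_0}^{c_j}\hat f_j\le0$, (A.7) and the Cauchy–Schwarz inequality imply
$$z^3\le C\int_{[d_0-2z,d_0+2z]\cap[0,1]}(\hat f_j-\bar f)^2.$$
By Markov's inequality and $v\le u$, this event has conditional probability at most $C\{A(v/z)^2+(v/z)^{1/2}\}$. Sum this bound over $z=2^lyvA^{1/2}$, $l\ge0$. For $y\ge C_0$ we obtain
$$P\big(|c_j-d_0|>yvA^{1/2}\mid\text{past}\big)\le Cy^{-1/2}.$$
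Hence $E[(|c_j-d_0|/v)^{1/4}\mid\text{past}]\le CA^{1/8}$.

*Iteration.* Put $\alpha_j=E(|c_j-d_0|/u_j)^{1/4}$. The inequality $(1+x)^{3/16}\le(1+x^{1/4})^{3/4}$ and Jensen's inequality give $\alpha_j\le C(1+\alpha_{j-1})^{3/4}$. Since $\alpha_0\le1$ and $3/4<1$, all $\alpha_j$ are bounded by a constant depending only on $C$. Now apply (A.5). ∎

*Proof of Theorem 3.2.* (i) We use the standard median device [10]. Fix an integer $N>4q$ and let $m=\lfloor n/(2N-1)\rfloor$. If $m<3$, then $n$ is bounded in terms of $q$ and there is nothing to prove. Otherwise put $k'=\min(k,\lceil\log_3\log m\rceil)$, so that $2^{k'}\le2\log m\le m$. By Lemma A.5(ii) and (iii),
$$\rho_{m,k'}\le e^{1/2}\rho_{m,k}\le C\rho_{n,k}.$$
Run $2N-1$ independent copies of $\mathrm{LP}(\omega,m,k')$ in parallel, and let $\hat d_n$ be the median of their outputs. By Lemma 3.1, each copy errs by more than $y\rho_{n,k}$ with probability at most $Cy^{-1/4}$. The median does so only if at least $N$ copies do, which has probability at most $Cy^{-N/4}$. Integrating against $qy^{q-1}$ proves (i).

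(ii) If $nr_{n,k}^2\ge4$, then (A.3) holds, and the claim follows from Lemmas A.1 and A.2. Otherwise $\rho_{n,k}\le2n^{-1/2}$. Consider $x-1/2$ and $x-1/2-\kappa_0n^{-1/2}$, where $\kappa_0=\min(\sigma/2,1/4)$. Under any design, the two laws have relative entropy at most $1/8$ and hence total variation distance at most $1/4$. Under one of them, the error is at least $\kappa_0n^{-1/2}/2$ with probability at least $3/8$.

(iii) Suppose that $n^{1/2}r_{n,k_n}\to\infty$ along a subsequence. Along it, $\sqrt n$-consistency gives $P_{f_\xi}(|\hat d_n-d_0|>\lambda r_{n,k_n}/128)\to0$ for each $\xi$. The law of $\xi$ does not depend on $n$, so dominated convergence contradicts Lemma A.2. ∎

### A.2. Proofs for results in Section 3.2

The first lemma treats the last stage of HP, for an arbitrary pilot.

**Lemma A.3.** *Let $\omega$ be vanishing. Suppose that $p\to0$, $n^{1/2}w\to\infty$, $n^{1/2}\Psi(w)\to0$, and that $\Delta=|c-d_0|/w\to0$ in probability uniformly over $\mathscr F(\omega,M)$. Then, uniformly over this class, $\tilde d_n$ is efficient and both intervals are asymptotically valid.*

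*If also $E\Delta^6\to0$ uniformly, and $\hat\beta$ is replaced by $\max(\hat\beta,1/M)$, then $n\beta^2E(\tilde d_n-d_0)^2\le\sigma^2+o(1)$ uniformly.*

*Proof.* Let $\bar\varepsilon_L,\bar\varepsilon_U$ be the error means at $L,U$, and put $\bar\varepsilon^\pm=(\bar\varepsilon_U\pm\bar\varepsilon_L)/2$. These are independent of $c$. By (2.1) and (2.2),
$$\bar Y=\beta(c-d_0)+\bar\varepsilon^++R^+,\qquad w(\hat\beta-\beta)=\bar\varepsilon^-+R^-,\qquad|R^\pm|\le M(1+\Delta)^2\Psi(w).$$
Thus $\hat\beta-\beta=o_P(1)$ and $\bar Y=o_P(w)$. Let $\tilde\beta$ be either $\hat\beta$ or $\max(\hat\beta,1/M)$. Then $|\tilde\beta-\beta|\le|\hat\beta-\beta|$, so whenever $\tilde\beta>0$,
$$\big|\tilde\beta\,(c-\bar Y/\tilde\beta-d_0)+\bar\varepsilon^+\big|\le\Delta|\bar\varepsilon^-|+M(1+\Delta)^3\Psi(w).\tag{A.8}$$
The right side is $o_P(n^{-1/2})$, and $n^{1/2}\bar\varepsilon^+\xrightarrow{d}N(0,\sigma^2)$. Truncation is inactive with probability tending to one. This proves efficiency. Since $\hat\sigma\to\sigma$ in probability, the Wald interval is valid.

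If $E\Delta^6\to0$, the right side of (A.8) is $o(n^{-1/2})$ in $L^2$. For $\tilde\beta=\max(\hat\beta,1/M)$, the ratio $\beta/\tilde\beta$ is bounded and tends to one in probability. The variables $n(\bar\varepsilon^+)^2$ are uniformly integrable, since they converge in law and their means converge to the mean of the limit. This gives the risk bound, as truncation can only reduce the error.

For the bootstrap we use the following result [2, Theorem 2.1]. For $m$ i.i.d. variables with finite variance $\sigma^2$, the conditional law of $m^{1/2}$ times the difference between the bootstrap mean and the sample mean converges weakly to $N(0,\sigma^2)$, almost surely and hence in probability. Apply it to the errors at $L$ and at $U$. It shows that the conditional law of $n^{1/2}(\bar Y^\star-\bar Y)$ tends to $N(0,\sigma^2)$ in probability, and that $\hat\beta^\star-\hat\beta=O_P(n^{-1/2}w^{-1})$. Before truncation,
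$$\tilde d_n^\star-\tilde d_n=-\frac{\bar Y^\star-\bar Y}{\hat\beta^\star}+\frac{\bar Y(\hat\beta^\star-\hat\beta)}{\hat\beta\hat\beta^\star}=-\frac{\bar Y^\star-\bar Y}\beta+o_P(n^{-1/2}).$$
The remainder is measured under the joint law of the data and the resampling. By Markov's inequality it is also conditionally negligible, in probability. Hence the bootstrap is consistent. ∎

The next lemma is a form of the van Trees inequality [5]. When the stages are too few, the root can be moved partly through a bump that the design often misses. This carries strictly less information than a shift of the whole function.

**Lemma A.4.** *Let $\omega$ be vanishing. Consider any sequence of $k_n$-stage procedures, and put $V_n=n^{1/2}(\hat d_n-d_0)/\sigma$. There are numbers $J_n$ with $\limsup J_n\le1$ such that*
$$\big(E_PG'(V_n)\big)^2\le J_n\,E_PG(V_n)^2\qquad\text{for all }G\in C^1(\mathbb R).\tag{A.9}$$
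*Along any subsequence on which $nr_{n,k_n}^2\ge\eta>0$, they can be chosen with $\limsup J_n<1$.*

*Proof.* Let $\mu=\lfloor\log\log n\rfloor$. Then $\omega(\ell_\mu)\to0$ and $ne_\mu^2\ge\lambda^2n\,256^{-\mu}\to\infty$. For $\nu>\mu$ and $\alpha\in[0,1]$, put
$$D=(1-\alpha)\frac\partial{\partial\xi_\mu}+\alpha\frac\partial{\partial\xi_\nu}.$$
We have $Dd_0=1$ and
$$\frac{\partial f_\xi}{\partial\xi_i}=-\phi_i+\sum_{l>i}\xi_l\phi_l'.$$
By Lemma A.1, this series converges uniformly in $x$ and $\xi$, and
$$|Df_\xi|\le1-\alpha+\alpha1_{I_\nu}+\omega(\ell_\mu).\tag{A.10}$$

Given the seed, each design point $X_t$ is a function of earlier responses. Given also the $\xi_l$ with $l\ne\mu,\nu$, the joint density of $(\xi_\mu,\xi_\nu,Y_1,\dots,Y_n)$ is therefore the prior density of $(\xi_\mu,\xi_\nu)$ times the product of the normal densities of $Y_t-f_\xi(X_t)$. Its logarithmic derivative along $D$ is
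$$S=S_0+\sigma^{-2}\sum_{t=1}^n\varepsilon_t\,Df_\xi(X_t),$$
where $S_0$ is the prior score. Given $\xi$, the summands are martingale differences. Hence
$$J_n:=\frac{\sigma^2}nE_PS^2=\frac{\pi^2\sigma^2(1-\alpha)^2}{ne_\mu^2}+\frac{\pi^2\sigma^2\alpha^2}{ne_\nu^2}+\frac1nE_P\sum_{t=1}^nDf_\xi(X_t)^2.\tag{A.11}$$
The prior density vanishes on the boundary of its rectangle, and $V_n$ is bounded for each $n$. Integration by parts in $(\xi_\mu,\xi_\nu)$, with the responses held fixed, gives
$$E_P[G(V_n)S]=n^{1/2}\sigma^{-1}E_PG'(V_n).$$
The Cauchy–Schwarz inequality yields (A.9). Taking $\alpha=0$ in (A.10) and (A.11) gives $J_n\le1+o(1)$.

Now suppose that $nr_k^2\ge\eta$, where $k=k_n$. Condition (A.3) holds for large $n$, because $h_1\le n^{-1/5}$ and $h_j/h_{j-1}\le\omega(h_1)/\eta$ for $j\ge2$. Take $\nu=i_k+\nu_0$, where $\nu_0\ge0$ is a fixed integer with $32\cdot4^{-\nu_0}/(\lambda\eta)\le1/4$. Since $i_k\ge\frac15\log_4n$, we have $\nu>\mu$ for large $n$. By (2.3),
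$$\frac{\ell_\nu}{r_{k-1}}\le\frac{4^{-\nu_0}h_k}{r_{k-1}}=\frac{4^{-\nu_0}}{nr_k^2}.$$
Lemma A.2 therefore gives $E_PN(\nu)\le n/2$. Also $e_\nu\ge16^{-\nu_0-1}\lambda r_k$, so $ne_\nu^2$ is bounded away from zero. By (A.10) and (A.11),
$$\limsup J_n\le C\alpha^2+\frac{1+(1-\alpha)^2}2=1-\alpha+\Big(C+\frac12\Big)\alpha^2,$$
where $C$ does not depend on $\alpha$. This is less than one for small fixed $\alpha>0$. ∎

*Proof of Theorem 3.3.* Assume (a), and write $k=k_n$. Since $r_{n,1}\ge n^{-2/5}$, we have $k\ge2$ for large $n$. Once $nr_{n,k}^2\le1$, (2.3) gives $h_{n,k}\ge r_{n,k-1}$, and hence $\Psi(r_{n,k-1})\le r_{n,k}$. Therefore
$$\eta_n:=n^{1/2}\Psi(\rho_{n,k-1})\le\max\{n^{1/2}r_{n,k},\omega(n^{-1/2})\}\to0.$$
Take $p=\eta_n^{1/3}$ and $w=\rho_{n,k-1}/p$. Then $n^{1/2}w\ge1/p\to\infty$ and $n^{1/2}\Psi(w)\le\eta_n/p^2=p\to0$. In particular, $w\to0$. Moreover $pn\to\infty$, because $\eta_n\ge\omega(n^{-1/2})\ge n^{-1/2}$.

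As the pilot, use the estimator of Theorem 3.2(i) with $q=6$, budget $\lfloor pn\rfloor$ and $k-1$ stages. For large $n$, projection onto $[w,1-w]$ does not increase its error. By Lemma A.5(iii),
$$(E\Delta^6)^{1/6}\le Cp^{-2/3}\rho_{n,k-1}/w=Cp^{1/3}\to0.$$
Lemma A.3 now gives (b), the validity of the intervals, and the upper bound in (d). Normality has not been used. For normal errors, (A.9) with $G(x)=x$ gives the lower bound in (d), since $f_\xi'(d_0)=1$.

Clearly (b) implies (c). Suppose that (a) fails, and pass to a subsequence on which $\limsup J_n<1$. Apply (A.9) with $G(x)=x$ to procedures that come within $o(1)$ of the infimum in (d). This shows that (d) fails.

If (c) held, dominated convergence would give $V_n\xrightarrow{d}Z\sim N(0,1)$ under $P$. Apply (A.9) to $G_R(x)=R\tanh(x/R)$ and let $n\to\infty$ along the subsequence. We obtain
$$(EG_R'(Z))^2\le(\limsup J_n)\,EG_R(Z)^2.$$
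Letting $R\to\infty$ gives $1\le\limsup J_n$, a contradiction. ∎

*Proof of Corollary 3.4.* Parts (i) and (ii) follow from (2.4) and Theorems 3.2 and 3.3.

For (iii), the identity $\gamma_k(s)=\frac s{2s+1}(1+\gamma_{k-1}(s))$ gives $\gamma_{k-1}(s_k)=1/(2s_k)$. Since $\mathscr F(\omega_s,M)\subset\mathscr F(\omega_{s_k},M)$, Lemma 3.1 shows that, uniformly,
$$c-d_0=O_P\big((n/\log n)^{-1/(2s_k)}\big)=o_P(w).$$
Also $n^{1/2}w\to\infty$ and $n^{1/2}w^s\to0$. Apply Lemma A.3 with $\omega=\omega_s$. ∎

### A.3. Proofs for results in Section 3.3

*Proof of Theorem 3.5.* Assume (a), and fix $f\in\mathscr D$. Put $\beta=f'(d_0)$ and choose $M$ with $f\in\mathscr F(\omega_1,M)$. We have $K=\log_3\log n+O(1)$ and $\sum_{j\le K}3m_j/n\to1$. For large $n$, we also have $2^K\le\log n$ and $m_{j+1}\le3m_j$.

In step 1 of SP, Lemma 3.1 gives $c-d_0=O_P(n_0^{-1/3})=o_P(n^{-1/4})$. Differentiability at $d_0$ and $n^{1/4}n_0^{-1/2}\to0$ then give $\hat\beta\to\beta$ in probability.

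For the analysis, continue step 2 for all $j<K$, regardless of stopping. Let $\bar\varepsilon_j'$ and $\bar\varepsilon_j^\circ$ be the error means in its Newton step and its test. For each $j\le K$, reserve a separate block of $3m_j$ errors for step 3, with mean $\bar\varepsilon_j$. This construction does not change the law of the output.

*The switch comes early.* Fix $l\ge1$ and let $j=K-l$. By (2.4),
$$\rho_{n',j-2}=(n')^{-1/2}\exp\big(\tfrac12\,3^{2-j}\log n'\big)=O(n^{-1/2}).$$
Lemma 3.1 gives $c_{j-2}-d_0=O_P(n^{-1/2})$. Using differentiability twice,
$$z_{j-1}-d_0=-\bar\varepsilon_{j-1}'/\beta+o_P(n^{-1/2}),\qquad\bar Y_j^\circ=\bar\varepsilon_j^\circ-\bar\varepsilon_{j-1}'+o_P(n^{-1/2}).$$
Chebyshev's inequality yields $\limsup_nP(\tau>K-l)\le16\sigma^22^{-l/2}$. Hence $K-\tau\to\infty$ in probability.

*The starting point is accurate.* The probability that $|\bar\varepsilon_j^\circ|>t_j$ for some $j\le K-l$ is at most $\sigma^2\sum_{i\ge l}2^{-i/2}$. Since $K-\tau\to\infty$, with probability tending to one we have $|f(z_{\tau-1})|\le2t_\tau$, and therefore
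$$|x_{\tau+1}-d_0|\le2Mt_\tau.\tag{A.12}$$

*The Newton steps.* Put
$$\delta=\sup_{0<|x-d_0|\le n^{-1/4}}\Big|1-\frac{f(x)}{\hat\beta(x-d_0)}\Big|=o_P(1).$$
For large $n$, all $t_j$ are at most $n^{-1/3}$. By Chebyshev's inequality, $\max_j|\bar\varepsilon_j|\le n^{-1/3}$ with probability tending to one. Induction from (A.12) shows that, with probability tending to one, all iterates lie within $n^{-1/4}$ of $d_0$, none is truncated, and
$$|x_{j+1}-d_0+\bar\varepsilon_j/\hat\beta|\le\delta|x_j-d_0|,\qquad\tau<j\le K.\tag{A.13}$$
On this event, $W=\sum_{j=\tau+1}^Km_j|x_j-d_0|$ satisfies
$$W\le2Mm_{\tau+1}t_\tau+3\delta W+3\hat\beta^{-1}\sum_{j\le K}m_j|\bar\varepsilon_j|.$$
Here $m_{\tau+1}t_\tau\le3m_\tau^{1/2}2^{(K-\tau)/4}\le3n^{1/2}$. Also, for $l\ge0$,
$$E\sum_{j\le K-l}m_j|\bar\varepsilon_j|\le\sigma\sum_{j\le K-l}m_j^{1/2}\le C2^{-l/2}n^{1/2}.\tag{A.14}$$
Thus $W=O_P(n^{1/2})$, and $\delta W=o_P(n^{1/2})$.

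Since $K-\tau\to\infty$, we have $\sum_{j>\tau}3m_j/n\to1$ in probability, and (A.14) gives $\sum_{j\le\tau}m_j\bar\varepsilon_j=o_P(n^{1/2})$. Summing (A.13) with weights $m_j$ now yields
$$n^{1/2}\beta(\check d_n-d_0)=-n^{-1/2}\sum_{j=1}^K3m_j\bar\varepsilon_j+o_P(1).$$
The last sum consists of a nonrandom number $n(1+o(1))$ of i.i.d. errors. The central limit theorem proves (b).

Clearly (b) implies (c). Finally, suppose that (a) fails. Then $\Gamma_n=\exp(\frac12\,3^{-k_n}\log n)$ is unbounded. Choose $n(1)<n(2)<\cdots$ with $\Gamma_{n(m)}\ge2^m$, and put
$$\omega(h)=\sum_{m\ge1}2^{-m}\min\{1,n(m)h\}.$$
This is a vanishing modulus with $\omega(1/n(m))\ge2^{-m}$. By Lemma A.5(iv), $n^{1/2}r_{n,k_n}\ge2^{m/2}$ at $n=n(m)$. By Theorem 3.2(iii), every sequence of $k_n$-stage procedures fails to be $\sqrt n$-consistent at some $f\in\mathscr G(\omega)$. Such an $f$ is continuously differentiable with $f'\ge1/2$, so (c) fails. ∎

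### A.4. An auxiliary lemma

**Lemma A.5.** *For every modulus, the following hold.*

(i) *$t^{1/3}T(v)\le T(tv)\le t^{2/5}T(v)$ for $t\ge1$. In particular, $v^{2/5}\le T(v)\le v^{1/3}$ for $v\le1$.*

(ii) *$h_{n,j}$ and $r_{n,j}$ are nonincreasing in $j$, $h_{n,1}\le n^{-1/5}$, and $n^{-2/3}\le r_{n,k}\le n^{-(1-3^{-k})/2}$.*

(iii) *$\rho_{m,k}\le(n/m)^{2/3}\rho_{n,k}$ for $1\le m\le n$.*

(iv) *$r_{n,k}\ge\omega(1/n)^{1/2}n^{-(1-3^{-k})/2}$.*

*Proof.* Put $x=H(tv)/H(v)\ge1$ and $y=T(tv)/T(v)$. Then $xy^2=t$, and $x\le y\le x^2$ by (2.1). Thus $y^{5/2}\le t\le y^3$. Together with $T(1)=1$, this proves (i).

The bound on $h_{n,1}$ follows from $\Psi(h)\ge h^2$ for $h\le1$. The rest of (ii) follows by induction from $r_{n,j}=T(r_{n,j-1}/n)$, part (i), and the monotonicity of $H$ and $T$.

For (iii), induction gives
$$r_{m,j}\le T\big((n/m)^{5/3}r_{n,j-1}/n\big)\le(n/m)^{2/3}r_{n,j},$$
and clearly $m^{-1/2}\le(n/m)^{2/3}n^{-1/2}$.

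For (iv), note that $h_{n,j}\ge r_{n,j}\ge1/n$. By (2.3),
$$r_{n,j}^3=\omega(h_{n,j})\,r_{n,j-1}/n\ge\omega(1/n)\,r_{n,j-1}/n.$$
Iterating gives $r_{n,k}\ge(\omega(1/n)/n)^{(1-3^{-k})/2}$, which implies (iv). ∎
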